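\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm, hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\csn}{\operatorname{csn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\DN}{(\operatorname{DN})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Smooth vectors and Mityagin's basis problem]{Smooth vectors of unitary $C_0$-groups and Mityagin's basis problem for Fr\'echet--Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
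\begin{abstract}
Let $F$ be a Fr\'echet--Hilbert space with the properties $\DN$ and $(\Omega)$. We prove that $F$ is the space of smooth vectors of a unitary $C_0$-group and is isomorphic to a power series space of infinite type. No nuclearity, compactness, stability or separability is assumed. In particular, every complemented subspace of a power series space of infinite type with $l^2$-norms has an unconditional basis, which answers Mityagin's basis problem for all such spaces, nuclear or not. The Hilbert assumption cannot be dropped. As applications, we show that the class of power series spaces of infinite type is stable under passing to the smooth vectors of a Lie group representation, and we determine $\mathcal{D}_E$ and all its complemented subspaces when $E$ is a translation-invariant Hilbert space of distributions with polynomially bounded translation group.
\end{abstract}

\maketitle

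\section{Introduction}
The linear topological invariants $\DN$ and $(\Omega)$ go back to Vogt and Wagner \cite{Vogt-77, V-W} and lie at the basis of the structure and splitting theory of Fr\'echet spaces \cite{M-V}. Among nuclear Fr\'echet spaces, they characterize the complemented subspaces of the space $s$ of rapidly decreasing sequences. Many non-nuclear spaces have them as well, and group actions are one reason for this. Debrouwere \cite{D} proved that the space $E^\infty$ of smooth vectors of a $C_0$-group on a Banach space $E$ always satisfies $(\Omega)$, and deduced the same for the translation-invariant spaces $\mathcal{D}_E$ of \cite{D-Pi-V}; see \cite{D-H-V} for Lie groups. These spaces satisfy $\DN$ by the Landau--Kolmogorov inequality. It is natural to ask whether, conversely, $\DN$ and $(\Omega)$ always come from a group.

For spaces defined by Hilbert norms, this question is a form of Mityagin's problem: \emph{does every complemented subspace of a power series space of infinite type have a basis?} The answer is affirmative for finite type \cite{Mityagin, M-H}. For infinite type, bases were found under tameness or stability assumptions by Dubinsky and Vogt \cite{Du-V}, Krone \cite{Krone}, and Aytuna, Krone and Terzio\u{g}lu \cite{A-K-T}. An affirmative answer for all nuclear spaces was published by Dronov and Kaplitskii \cite{D-K}; see also Vogt's expos\'e \cite{Vogt-20}. Their method depends on nuclearity, which is used to replace a matrix by the matrix of its absolute values and to pass between $l^2$-norms and sup-norms. Beyond nuclear spaces, the closest result we know is that of Vogt \cite{Vogt-03}: a Fr\'echet--Hilbert space with $\DN$ and $(\Omega)$ is a power series space provided that it is Schwartz and its associated exponent sequence is stable, i.e., $\alpha_{2n} = O(\alpha_n)$. Further sufficient conditions are given in \cite{Kondakov}.

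The first part of this article removes all of these assumptions. We show that \emph{a Fr\'echet--Hilbert space satisfies $\DN$ and $(\Omega)$ if and only if it is isomorphic to the space of smooth vectors of a unitary $C_0$-group, if and only if it is isomorphic to a power series space of infinite type} (Theorem \ref{main}). The group may be taken to be unitary for any prescribed dominating Hilbert norm. Hence, Mityagin's problem has an affirmative answer for every power series space of infinite type with $l^2$-norms, including non-Montel spaces such as $\mathcal{D}_{L^2}(\R^d)$. The proof uses little more than the spectral theorem and is independent of \cite{D-K}. This matters also in the nuclear case, because an intermediate assertion of that argument, in the form presented in \cite{Vogt-20}, admits a counterexample (Remark \ref{remark-DK}).

As in \cite{Mityagin, A-K-T, Vogt-03}, we begin by diagonalizing one Hilbert norm with respect to another. This yields a chain of spectral subspaces that is adapted to finitely many norms only. The new point is that such a chain can be interlaced with a chain adapted to more norms by an automorphism arbitrarily close to the identity, without any loss in the rate of approximation. We then compose infinitely many of these automorphisms, in the manner of the Runge and Mittag-Leffler arguments of complex analysis.

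In the second part, we return to the spaces studied in \cite{D, D-H-V}. We show that $E^\infty$ is a power series space of infinite type whenever a Lie group acts on such a space $E$. We also show that $\mathcal{D}_E \cong s \widehat{\otimes} l^2$ for every Hilbert space $E$ in the class of \cite{D-Pi-V}, which extends Vogt's representation of $\mathcal{D}_{L^2}(\R^d)$ \cite{Vogt-83}, and we describe the complemented subspaces of $\mathcal{D}_E$.

Section \ref{sect-prelim} collects the definitions. The perturbation result for chains of subspaces is proven in the auxiliary Section \ref{sect-nests}. Section \ref{sect-main} contains the main theorem and an example showing that it has no analogue for general Fr\'echet spaces. The applications are given in Section \ref{sect-appl}.

\section{Preliminaries}\label{sect-prelim}
We recall here the invariants $\DN$ and $(\Omega)$, Hilbert scales and power series spaces. Our general reference is \cite{M-V}.

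All vector spaces are complex and $0 \in \N$. The identity operator is denoted by $I$. For Banach spaces $X$ and $Y$, the spaces $\LL(X,Y)$ and $\LL(X)$ of bounded operators carry the operator norm. If $R_j \in \LL(X)$, $j \geq N$, and $\sum_j \|R_j\| \leq 1/2$, then
$$
\prod_{j \geq N} (I + R_j) := \lim_{j \to \infty} (I + R_j) \cdots (I + R_{N+1})(I + R_N)
$$
exists in $\LL(X)$. Its distance to $I$ is at most $e^{1/2} - 1 < 1$, so it is an automorphism of $X$.

Let $F$ be a Fr\'echet space and let $\csn(F)$ be the set of its continuous seminorms. We call $F$ a Fr\'echet--Hilbert space if its topology is generated by seminorms coming from semi-inner products. A continuous norm $\| \cdot \|$ on $F$ is called dominating if for each $p \in \csn(F)$ there is $q \in \csn(F)$ with $p^2 \leq \| \cdot \| \, q$. By iteration, we then have that
\begin{equation}\label{DN}
\forall p \in \csn(F) \, \forall \theta \in (0,1) \, \exists q \in \csn(F) \, : \, p \leq \| \cdot \|^{1-\theta} q^\theta.
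\end{equation}
The space $F$ satisfies $\DN$ if it has a dominating norm. Every larger continuous norm is again dominating, so a Fr\'echet--Hilbert space with $\DN$ has a dominating Hilbert norm. For $p,q \in \csn(F)$ we write $p \prec q$ if
\begin{gather*}
\forall r \in \csn(F) \, \exists C,b > 0 \, \forall \varepsilon \in (0,1] \, \forall x \in F \mbox{ with } q(x) \leq 1 \, \exists y \in F \, : \\
p(x-y) \leq \varepsilon \mbox{ and } r(y) \leq C\varepsilon^{-b}.
\end{gather*}
This relation persists if $q$ is enlarged. The space $F$ satisfies $(\Omega)$ if for each $p \in \csn(F)$ there is $q \in \csn(F)$ with $p \prec q$. Closed subspaces inherit $\DN$, quotients inherit $(\Omega)$, and both inherit the Fr\'echet--Hilbert property.

Let $(H, \| \cdot \|)$ be a Hilbert space and let $L \geq 0$ be a self-adjoint operator in $H$. The Hilbert scale of $L$ consists of the spaces $H_\sigma = D(e^{\sigma L})$, $\sigma \geq 0$, with the norms $\|x\|_\sigma = \|e^{\sigma L}x\|$. Let $P$ be the spectral projection of $L$ for an interval $[0,t]$ and let $0 \leq \sigma < \tau$. The spectral theorem and H\"older's inequality give
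\begin{equation}\label{scale}
\begin{gathered}
\|Px\|_\tau \leq e^{(\tau-\sigma)t} \|x\|_\sigma, \qquad \|x - Px\|_\sigma \leq e^{-(\tau-\sigma)t}\|x\|_\tau, \\
\|x\|_\sigma \leq \|x\|^{1-\sigma/\tau}\|x\|_\tau^{\sigma/\tau},
\end{gathered}
\end{equation}
whenever the right-hand sides are defined.

Given a $C_0$-group $(T_x)_{x \in \R^d}$ on a Fr\'echet space $E$, we write $E^\infty$ for the space of vectors with smooth orbit, endowed with the topology induced by $C^\infty(\R^d;E)$. If $A \geq I$ is self-adjoint in $H$, the space of smooth vectors of $(e^{ixA})_{x \in \R}$ is $D^\infty(A) := \bigcap_{k} D(A^k)$, with the norms $\|A^k \cdot \|$, $k \in \N$. By Stone's theorem, the space of smooth vectors of any unitary $C_0$-group $(e^{ixB})_{x \in \R}$ is of this form, with $A = I + |B|$. Applying \eqref{scale} to $L = \log A$, we see that $D^\infty(A)$ satisfies $\DN$ and $(\Omega)$.

Finally, let $\alpha = (\alpha_j)_{j \in J}$ be an arbitrary family of non-negative numbers. The associated power series space of infinite type is
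$$
\Lambda_\infty(\alpha) := \Big\{ c \in \C^J \, \Big| \, \sum_{j \in J} |c_j|^2 e^{2k\alpha_j} < \infty \mbox{ for all } k \in \N \Big\}.
$$
It equals $D^\infty(A)$ for the diagonal operator $A = (e^{\alpha_j})_j$ in $l^2(J)$, and the unit vectors form an unconditional basis of it. We do not require that $J$ is countable or that $\alpha_j \to \infty$. For instance, $s \widehat{\otimes} l^2$ corresponds to $J = \N^2$ and $\alpha_{(n,m)} = \log(n+1)$.

\section{Perturbation of nests in a Hilbert scale}\label{sect-nests}
Throughout this section, $(H_\sigma)_{\sigma \geq 0}$ is the Hilbert scale of a self-adjoint operator $L \geq 0$ in a Hilbert space $H$. We denote by $P_n$, $n \in \N$, the spectral projection of $L$ for $[0,2^n]$ and set $V_n = P_n(H)$. By a nest we mean an increasing sequence of closed subspaces of $H$. Orthogonality refers to $H$ unless stated otherwise. The following result is the key to the main theorem.

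\begin{proposition}\label{interlace}
Let $(W_n)_{n \in \N}$ be a nest with $W_n \subseteq H_8$. Suppose that there are $C, \delta > 0$ such that, for all $n \in \N$,
\begin{align}
\|w\|_8 &\leq Ce^{2^{n-1}}\|w\|, \qquad w \in W_n, \label{Bernstein} \\
\inf_{w \in W_n} \|x - w\|_6 &\leq Ce^{-\delta 2^n}\|x\|_7, \qquad x \in H_7. \label{Jackson}
\end{align}
Then, for every $\varepsilon > 0$ there are an automorphism $G$ of $H$ and $N,m \in \N$ such that $\|G - I\|_{\LL(H,H_1)} \leq \varepsilon$ and
$$
W_n \subseteq G(V_n) \subseteq W_{n+2m}, \qquad n \geq N.
$$
\end{proposition}

It will be essential that the first inclusion involves no shift of the index, however small $\delta$ is. We obtain this from the next lemma, in which a perturbation extending over $m$ consecutive levels is replaced by $m$ small perturbations extending over one level each.

\begin{lemma}\label{steps}
Let $n \in \N$, $m \geq 1$, and let $Z_n \subseteq \cdots \subseteq Z_{n+m}$ be closed subspaces of $H$ with $Z_j \subseteq V_j$. Suppose that there is a linear mapping $S: V_n \rightarrow Z_{n+m}$ such that
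$$
\|Sx - x\|_6 \leq e^{-6 \cdot 2^n}\|x\|, \qquad x \in V_n.
$$
Then, there are $R_j \in \LL(H)$, $n \leq j < n+m$, such that
\begin{itemize}
\item[$(i)$] $R_j(H) \subseteq V_{j+1}$ and $R_j(Z_j) = \{0\}$.
\item[$(ii)$] $\|R_j\|_{\LL(H,H_1)} \leq 2e^{-2^j}$.
\item[$(iii)$] $(I + R_{n+m-1}) \cdots (I + R_n)(V_n) \subseteq Z_{n+m}$.
\end{itemize}
\end{lemma}
\begin{proof}
Set $\eta_j = e^{-3 \cdot 2^j}$, so that $\eta_{j+1} = \eta_j^2$. Define $S_j : V_n \rightarrow V_j$ by $S_nx = x$ and $S_j = P_jS$ for $n < j \leq n+m$. For $x \in V_n$, the vector $S_{j+1}x - S_jx$ equals $P_{n+1}(Sx - x)$ if $j = n$ and $(P_{j+1} - P_j)(Sx - x)$ if $j > n$. The hypothesis and \eqref{scale} therefore yield that
\begin{equation}\label{increments}
\|S_{j+1}x - S_jx\| \leq \eta_{j+1}\|x\|, \qquad x \in V_n, \ n \leq j < n+m.
\end{equation}
Let $Q_j$ be the orthogonal projection onto $Z_j^\perp$ and set $B_j = Q_jS_j$. Notice that $Q_{j+1}Q_j = Q_{j+1}$. Since $Z_j \subseteq V_j$, the range of $B_j$ lies in $V_j \cap Z_j^\perp$. Moreover, $S_{n+m} = S$ and thus $B_{n+m} = 0$.

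We define closed subspaces $M_n \supseteq \cdots \supseteq M_{n+m}$ of $V_n$ recursively. Let $M_n = V_n \ominus Z_n$, and let $M_{j+1} \subseteq M_j$ be the spectral subspace for $(\eta_{j+1}, \infty)$ of the modulus of the operator $B_{j+1}|_{M_j} : M_j \rightarrow H$. As $B_n$ is the identity on $M_n$, we have for $n \leq j < n+m$ that
\begin{align}
\|B_jx\| &\geq \eta_j\|x\|, \qquad x \in M_j, \label{large} \\
\|B_{j+1}x\| &\leq \eta_{j+1}\|x\|, \qquad x \in M_j \ominus M_{j+1}. \label{small}
\end{align}
Denote by $\pi_j$ the orthogonal projection onto $M_j$. By \eqref{large}, $B_j$ is injective on $M_j$ and $B_j(M_j)$ is closed. Hence, we may define $R_j$ to be zero on $B_j(M_j)^\perp$ and
$$
R_jB_jx := B_{j+1}\pi_{j+1}x - Q_{j+1}B_jx, \qquad x \in M_j.
$$
Both terms on the right belong to $V_{j+1}$, and $Z_j \subseteq B_j(M_j)^\perp$. This shows $(i)$. Next,
$$
R_jB_jx = Q_{j+1}(S_{j+1} - S_j)x - B_{j+1}(x - \pi_{j+1}x), \qquad x \in M_j.
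$$
By \eqref{increments}, \eqref{small} and \eqref{large}, the norm of this vector is at most $2\eta_{j+1}\|x\| \leq 2\eta_j\|B_jx\|$. So $\|R_j\|_{\LL(H)} \leq 2\eta_j$, and $(ii)$ follows because $\|v\|_1 \leq e^{2 \cdot 2^j}\|v\|$ for $v \in V_{j+1}$.

To prove $(iii)$, fix $x \in V_n$. We claim that
$$
(I + R_{j-1}) \cdots (I + R_n)x \in B_j\pi_jx + Z_j, \qquad n \leq j \leq n+m.
$$
For $j = n$, this says that $x \in \pi_nx + Z_n$. For $j < n+m$ and $z \in Z_j$, we have that
$$
(I + R_j)(B_j\pi_jx + z) = B_{j+1}\pi_{j+1}x + (I - Q_{j+1})B_j\pi_jx + z \in B_{j+1}\pi_{j+1}x + Z_{j+1},
$$
which is the induction step. Since $B_{n+m} = 0$, the case $j = n+m$ is $(iii)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{interlace}]
We may assume that $\varepsilon \leq 1$. Choose $m \geq 1$ and $N \in \N$ such that
$$
\delta 2^m \geq 14, \qquad 4C \leq e^{2^N}, \qquad C\sum_{n \geq N} e^{-2^{n-1}} \leq \frac{\varepsilon}{4}, \qquad \sum_{n \geq N} 2e^{-2^n} \leq \frac{\varepsilon}{8}.
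$$
We first move $W_n$ into $V_n$. Let $D_N$ be the orthogonal projection onto $W_N$ and, for $n > N$, let $D_n$ be the one onto $W_n \ominus W_{n-1}$. By \eqref{scale} and \eqref{Bernstein},
$$
\|(P_n - I)D_nx\|_7 \leq e^{-2^n}\|D_nx\|_8 \leq Ce^{-2^{n-1}}\|x\|, \qquad x \in H.
$$
Hence, $K = I + \sum_{n \geq N}(P_n - I)D_n$ satisfies $\|K - I\|_{\LL(H,H_7)} \leq \varepsilon/4$. In particular, for $0 \leq \sigma \leq 7$, $K$ is an automorphism of $H_\sigma$ with $\|K^{\pm 1}\|_{\LL(H_\sigma)} \leq 2$. If $n \geq N$ and $w \in W_n$, then $Kw = \sum_{j = N}^n P_jD_jw \in V_n$. Thus, the spaces $Z_n = K(W_n)$, $n \geq N$, form a nest with $Z_n \subseteq V_n$.

Let $n \geq N$ and $x \in V_n$. Applying \eqref{Jackson} to $K^{-1}x$, we find that
$$
\inf_{z \in Z_{n+m}}\|x - z\|_6 \leq 4Ce^{-14 \cdot 2^n}\|x\|_7 \leq 4Ce^{-7 \cdot 2^n}\|x\| \leq e^{-6 \cdot 2^n}\|x\|.
$$
Since $Z_{n+m}$ is a closed subspace of $H_6$, the hypothesis of Lemma \ref{steps} holds with $S$ the restriction to $V_n$ of the $H_6$-orthogonal projection onto $Z_{n+m}$. We apply the lemma for each $n \in N + m\N$ and obtain operators $R_j$ for all $j \geq N$. Consider the automorphisms $\Pi_n = \prod_{j \geq n}(I + R_j)$, $n \geq N$, of $H$. From $\Pi_N - I = \sum_{j \geq N} R_j(I + R_{j-1}) \cdots (I + R_N)$ we get
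$$
\|\Pi_N - I\|_{\LL(H,H_1)} \leq 2\sum_{j \geq N}\|R_j\|_{\LL(H,H_1)} \leq \frac{\varepsilon}{4}.
$$

Let $n \geq N$. For $N \leq j < n$, the operator $R_j$ has its range in $V_n$ and norm less than $1$, so $I + R_j$ maps $V_n$ onto itself. Therefore, $\Pi_N(V_n) = \Pi_n(V_n)$. For $j \geq n$, the operator $R_j$ vanishes on $Z_n$, so $\Pi_n$ is the identity on $Z_n$. It follows that $Z_n \subseteq \Pi_N(V_n)$. If $n \in N + m\N$, Lemma \ref{steps}$(iii)$ also gives
$$
\Pi_N(V_n) = \Pi_n(V_n) \subseteq \Pi_{n+m}(Z_{n+m}) = Z_{n+m}.
$$
By monotonicity, $Z_n \subseteq \Pi_N(V_n) \subseteq Z_{n+2m}$ for all $n \geq N$. The operator $G = K^{-1}\Pi_N$ thus satisfies the required inclusions, and $G - I = K^{-1}(\Pi_N - K)$ has norm at most $\varepsilon$ in $\LL(H,H_1)$.
\end{proof}

\section{Characterization of the spaces of smooth vectors}\label{sect-main}
We now come to the main theorem. After proving it, we draw the consequences for Mityagin's problem and show that the Hilbert assumption is needed.

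\begin{theorem}\label{main}
For a Fr\'echet space $F$, the following statements are equivalent.
\begin{itemize}
\item[$(i)$] $F$ is a Fr\'echet--Hilbert space satisfying $\DN$ and $(\Omega)$.
\item[$(ii)$] $F$ is isomorphic to the space of smooth vectors of a unitary $C_0$-group $(T_x)_{x \in \R}$ on a Hilbert space.
\item[$(iii)$] $F$ is isomorphic to a power series space $\Lambda_\infty(\alpha)$.
\end{itemize}
More precisely, suppose that $(i)$ holds, let $\| \cdot \|$ be any dominating Hilbert norm on $F$ and let $H$ be the completion of $(F, \| \cdot \|)$. Then, there is a self-adjoint operator $A \geq I$ in $H$, with an orthonormal basis of eigenvectors, such that $F = D^\infty(A)$ as locally convex spaces.
\end{theorem}

The proof requires Hilbert scales to which Proposition \ref{interlace} applies. They are provided by two lemmas, in which $F$, $\| \cdot \|$ and $H$ are as in the last part of the theorem. The first is a standard Mittag-Leffler argument; it makes the approximation in $(\Omega)$ simultaneous in all norms.

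\begin{lemma}\label{simultaneous}
Let $p_0 \leq p_1 \leq \cdots$ be a fundamental sequence of norms on $F$ with $p_k \prec p_{k+1}$ for all $k$. Then, there are $a_k, C_k > 0$ such that for all $x \in F$ with $p_1(x) \leq 1$ and all $n \in \N$ there is $y \in F$ with
$$
p_0(x - y) \leq e^{-2n} \qquad \mbox{and} \qquad p_k(y) \leq C_ke^{a_kn}, \quad k \in \N.
$$
\end{lemma}
\begin{proof}
We construct $y_k \in F$ with $p_{k+1}(y_k) \leq M_k$, where $M_k = c_ke^{b_kn}$ and the constants $c_k \geq 1$, $b_k \geq 0$ do not depend on $x$ or $n$. Let $y_0 = x$ and $M_0 = 1$. Given $y_k$, apply $p_k \prec p_{k+1}$ to $y_k/M_k$, with $r = p_{k+2}$ and $\varepsilon = 2^{-k-1}e^{-2n}/M_k$. This gives $y_{k+1} \in F$ such that
$$
p_k(y_k - y_{k+1}) \leq 2^{-k-1}e^{-2n}, \qquad p_{k+2}(y_{k+1}) \leq CM_k\varepsilon^{-b} =: M_{k+1},
$$
where $C \geq 1$ and $b$ depend only on $k$. So $M_{k+1}$ has the required form. The sequence $(y_k)_k$ converges in $F$, and its limit $y$ satisfies $p_k(y - y_k) \leq e^{-2n}$ for all $k$. Hence, $p_0(x-y) \leq e^{-2n}$ and $p_k(y) \leq M_k + 1$.
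\end{proof}

\begin{lemma}\label{good-norms}
For every $p \in \csn(F)$ there is a Hilbert space $X$ with dense continuous inclusions $F \subseteq X \subseteq H$ such that
\begin{itemize}
\item[$(i)$] $\| \cdot \| \leq \| \cdot \|_X$ on $X$ and $p \leq \| \cdot \|_X$ on $F$.
\item[$(ii)$] For every $q \in \csn(F)$ there are $a, C > 0$ such that for all $x \in X$ with $\|x\|_X \leq 1$ and all $t \geq 0$ there is $y \in F$ with
$$
\|y\|_X \leq 1, \qquad \|x - y\| \leq e^{-t}, \qquad q(y) \leq Ce^{at}.
$$
\end{itemize}
\end{lemma}
\begin{proof}
Pick a continuous Hilbert norm $p_0 \geq \| \cdot \|$ with $p^2 \leq \| \cdot \| \, p_0$; in particular, $p \leq p_0$. Extend it to an increasing fundamental sequence of Hilbert norms with $p_k \prec p_{k+1}$ and take $a_k, C_k$ from Lemma \ref{simultaneous}. Let $Z$ be the space of all sequences $z = (z_n)_{n \geq 1}$ in $F$ such that
$$
\|z\|_Z^2 := \sum_{n \geq 1} \Big( e^{2n}p_0(z_n)^2 + \sum_{k \in \N} 2^{-k}C_k^{-2}e^{-2(a_k+1)n}p_k(z_n)^2 \Big) < \infty.
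$$
Since $F$ is complete, $Z$ is a Hilbert space. The Cauchy--Schwarz inequality gives
\begin{equation}\label{tail}
\sum_{n > N}p_0(z_n) \leq e^{-N}\|z\|_Z, \qquad N \in \N.
\end{equation}
Hence, $\Sigma z = \sum_n z_n$ defines a contraction $\Sigma: Z \rightarrow H$. We let $X = \Sigma(Z)$, endowed with the quotient norm. This is a Hilbert space and $\| \cdot \| \leq \| \cdot \|_X$.

Let $x \in F$ with $p_1(x) \leq 1$. For $n \geq 1$, let $y_n$ be the vector given by Lemma \ref{simultaneous}, and put $y_0 = 0$. Then, $z_n = y_n - y_{n-1}$ satisfies $p_0(z_n) \leq 2e^{2-2n}$ and $p_k(z_n) \leq 2C_ke^{a_kn}$. So $\|z\|_Z$ is bounded by an absolute constant and $\Sigma z = x$. This shows that $F \subseteq X$ continuously. The inclusion is dense because the finite sequences are dense in $Z$.

Now let $x \in X$. Choose $z \in Z$ with $\Sigma z = x$ and $\|z\|_Z = \|x\|_X$, and set $x_N = \sum_{n \leq N}z_n \in F$. By \eqref{tail} and the definition of $\| \cdot \|_Z$,
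\begin{gather*}
\|x_N\|_X \leq \|x\|_X, \qquad p_0(x_N) \leq \|x\|_X, \qquad \|x - x_N\| \leq e^{-N}\|x\|_X, \\
p_k(x_N) \leq 2^{k/2}C_k\sum_{n \leq N}e^{(a_k+1)n}\|x\|_X.
\end{gather*}
Taking $y = x_{\lceil t \rceil}$, we obtain $(ii)$. Finally, if $x \in F$, then
$$
p(x - x_N)^2 \leq \|x - x_N\|(p_0(x) + \|x\|_X) \rightarrow 0,
$$
whence $p(x) = \lim_N p(x_N) \leq \|x\|_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We saw in Section \ref{sect-prelim} that each of $(ii)$ and $(iii)$ implies $(i)$. The last assertion of the theorem yields both $(ii)$ and $(iii)$, so it remains to prove that assertion.

\emph{Step 1: a sequence of scales.} By \eqref{DN} and Lemma \ref{good-norms}, we can choose Hilbert spaces $X_1, X_2, \ldots$ as in that lemma whose norms form a fundamental system on $F$ and satisfy
\begin{equation}\label{gap}
\|x\|_{X_\nu} \leq \|x\|^{31/32}\|x\|_{X_{\nu+1}}^{1/32} \leq \|x\|_{X_{\nu+1}}
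\end{equation}
for $x \in F$. By density, $X_{\nu+1} \subseteq X_\nu$ and \eqref{gap} holds for all $x \in X_{\nu+1}$. Moreover, $F = \bigcap_\nu X_\nu$. Indeed, if $x$ lies in the intersection and $x_\nu \in F$ satisfy $\|x - x_\nu\|_{X_\nu} \leq 1/\nu$, then $(x_\nu)_\nu$ is a Cauchy sequence in $F$ whose limit must be $x$.

The form $\| \cdot \|_{X_\nu}^2$ is closed and densely defined in $H$ and majorizes $\| \cdot \|^2$. Hence, there is a self-adjoint operator $L_\nu \geq 0$ in $H$ such that $X_\nu = D(e^{8L_\nu})$ and $\|x\|_{X_\nu} = \|e^{8L_\nu}x\|$. We write $\|x\|_{\nu,\sigma} = \|e^{\sigma L_\nu}x\|$, denote by $P^\nu_n$ the spectral projection of $L_\nu$ for $[0,2^n]$ and set $V^\nu_n = P^\nu_n(H)$. Let $Y_\nu = D(e^{L_\nu})$, with the norm $\| \cdot \|_{\nu,1}$.

\emph{Step 2: comparison of consecutive scales.} Fix $\nu$. We verify the hypotheses of Proposition \ref{interlace} for $L = L_\nu$ and the shifted nest $W_n = V^{\nu+1}_{n+1}$. For $w \in W_n$ we have that $\|w\|_{X_{\nu+1}} \leq e^{16 \cdot 2^n}\|w\|$, so \eqref{gap} gives
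\begin{equation}\label{Bernstein-nu}
\|w\|_{\nu,8} \leq e^{2^{n-1}}\|w\|, \qquad w \in W_n.
\end{equation}
This is \eqref{Bernstein}. Likewise, \eqref{scale} and \eqref{gap} imply that
\begin{equation}\label{tail-nu}
\|y - P^{\nu+1}_{n+1}y\|_{\nu,8} \leq \big(e^{-16 \cdot 2^n}\big)^{31/32}\|y\|_{X_{\nu+1}} \leq e^{-2^n}\|y\|_{X_{\nu+1}}, \qquad y \in X_{\nu+1}.
\end{equation}
Let $\|x\|_{\nu,7} \leq 1$ and $t \geq 0$, and let $u$ be the image of $x$ under the spectral projection of $L_\nu$ for $[0,t]$. Then, $\|x - u\|_{\nu,6} \leq e^{-t}$ and $\|u\|_{\nu,8} \leq e^t$. We apply Lemma \ref{good-norms}$(ii)$ to $e^{-t}u \in X_\nu$, with $q = \| \cdot \|_{X_{\nu+1}}$ and with $8t$ in place of $t$. It provides $y \in F$ such that
$$
\|y\|_{\nu,8} \leq e^t, \qquad \|u - y\| \leq e^{-7t}, \qquad \|y\|_{X_{\nu+1}} \leq Ce^{(8a+1)t},
$$
where $a$ and $C$ depend only on $\nu$. Consequently, $\|u - y\|_{\nu,6} \leq \|u-y\|^{1/4}\|u-y\|_{\nu,8}^{3/4} \leq 2e^{-t}$. Together with \eqref{tail-nu}, this shows that
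$$
\|x - P^{\nu+1}_{n+1}y\|_{\nu,6} \leq 3e^{-t} + Ce^{(8a+1)t - 2^n}.
$$
The choice $t = 2^n/(8a+2)$ yields \eqref{Jackson} with $\delta = 1/(8a+2)$.

We also note that $Y_{\nu+1} \subseteq X_\nu \subseteq Y_\nu$ continuously. For the first inclusion, expand $x \in Y_{\nu+1}$ as $P^{\nu+1}_0x + \sum_n (P^{\nu+1}_{n+1} - P^{\nu+1}_n)x$. The first term lies in $W_0$, while the $n$-th term of the series lies in $W_n$ and has norm at most $e^{-2^n}\|x\|_{Y_{\nu+1}}$ in $H$. By \eqref{Bernstein-nu}, the sum of the $X_\nu$-norms of all terms is at most a constant times $\|x\|_{Y_{\nu+1}}$. In particular, $F = \bigcap_\nu Y_\nu$ as locally convex spaces.

\emph{Step 3: the limit nest.} Proposition \ref{interlace} gives automorphisms $G_\nu$ of $H$ and $m_\nu \in \N$ such that
\begin{equation}\label{inclusions}
V^{\nu+1}_{n+1} \subseteq G_\nu(V^\nu_n) \subseteq V^{\nu+1}_{n+m_\nu}
\end{equation}
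for all sufficiently large $n$, depending on $\nu$. Since $\|G_\nu - I\|_{\LL(H,Y_\nu)}$ can be made arbitrarily small, we may assume that $G_\nu - I$ has norm at most $2^{-\nu-1}$ as an operator on each of the spaces $H, Y_1, \ldots, Y_\nu$. Then, $\Gamma_\nu = \prod_{\mu \geq \nu}G_\mu$ is an automorphism of $H$ that restricts to an automorphism of $Y_\nu$. Consider the nest
$$
U_n := \Gamma_1(V^1_n), \qquad n \in \N.
$$
Fix $\nu$ and set $l = m_1 + \cdots + m_{\nu-1}$. As $\Gamma_1 = \Gamma_\nu G_{\nu-1} \cdots G_1$, repeated use of \eqref{inclusions} shows that
$$
\Gamma_\nu(V^\nu_{n+\nu-1}) \subseteq U_n \subseteq \Gamma_\nu(V^\nu_{n+l})
$$
for all sufficiently large $n$. Thus, $U_n \subseteq Y_\nu$. By \eqref{scale} and the boundedness of $\Gamma_\nu^{\pm 1}$ on $H$ and $Y_\nu$, there are $b_\nu, C_\nu > 0$ such that
\begin{align}
\|u\|_{Y_\nu} &\leq C_\nu e^{b_\nu 2^n}\|u\|, \qquad u \in U_n, \label{final-B} \\
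\dist_H(x, U_n) &\leq C_\nu e^{-2^{\nu-1}2^n}\|x\|_{Y_\nu}, \qquad x \in Y_\nu. \label{final-J}
\end{align}
After enlarging $C_\nu$, both estimates hold for all $n \in \N$.

\emph{Step 4: the operator $A$.} Let $\Delta_0$ be the orthogonal projection onto $U_0$ and, for $n \geq 1$, let $\Delta_n$ be the one onto $U_n \ominus U_{n-1}$. By \eqref{final-J}, $\bigcup_n U_n$ is dense in $H$. Hence,
$$
A := \sum_{n \in \N}e^{2^n}\Delta_n,
$$
with its natural domain, is self-adjoint, satisfies $A \geq I$ and has an orthonormal basis of eigenvectors. For $x \in Y_\nu$ and $n \geq 1$, \eqref{final-J} gives
$$
\|\Delta_nx\| \leq \dist_H(x, U_{n-1}) \leq C_\nu e^{-2^{\nu-2}2^n}\|x\|_{Y_\nu}.
$$
So $Y_\nu \subseteq D(A^k)$ continuously whenever $2^{\nu-2} > k$. Conversely, if $k > b_\nu$ and $x \in D(A^k)$, then \eqref{final-B} gives
$$
\sum_{n}\|\Delta_nx\|_{Y_\nu} \leq C_\nu \sum_n e^{(b_\nu - k)2^n}\|A^kx\|,
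$$
so $D(A^k) \subseteq Y_\nu$ continuously. We conclude that $D^\infty(A) = \bigcap_\nu Y_\nu = F$ as locally convex spaces.
\end{proof}

The permanence properties recalled in Section \ref{sect-prelim} now give the answer to Mityagin's problem.

\begin{corollary}\label{complemented}
Every closed subspace of $\Lambda_\infty(\alpha)$ satisfying $(\Omega)$ and every quotient of $\Lambda_\infty(\alpha)$ satisfying $\DN$ is isomorphic to a power series space of infinite type. In particular, every complemented subspace of $\Lambda_\infty(\alpha)$ is isomorphic to such a space and has an unconditional basis.
\end{corollary}

If $\Lambda_\infty(\alpha)$ is Montel, then each set $\{ j \, | \, \alpha_j \leq t\}$ is finite, since the corresponding unit vectors span a normed subspace. We thus obtain the theorem of \cite{A-K-T, Vogt-03} without its stability hypothesis.

\begin{corollary}
Every infinite-dimensional Fr\'echet--Hilbert--Montel space satisfying $\DN$ and $(\Omega)$ is isomorphic to $\Lambda_\infty(\alpha)$ for some sequence $\alpha_0 \leq \alpha_1 \leq \cdots$ tending to infinity.
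\end{corollary}

\begin{remark}\label{remark-DK}
We explain why a proof independent of \cite{D-K} is of interest even for $s$. Our comment concerns the version of their argument given in \cite{Vogt-20}, whose notation we use. There, $T$ is an operator on a nuclear K\"othe space with a suitably normalized matrix $(a_{k,n})_{k,n \geq 1}$, and $\| |T|x \|_k \leq \frac{1}{2}|x|_{k+1}$ for all $k$. Here, $\| \cdot \|_k$ and $| \cdot |_k$ are the weighted $l^2$-norms and sup-norms, and $|T|$ is the matrix of absolute values. One sets $\| \cdot \|_\infty^2 = \sum_k \delta_k^2\| \cdot \|_k^2$, where the $\delta_k > 0$ are subject only to upper bounds depending on $(a_{k,n})$. One then takes a complete system $(f_j)_j$ in the range of $T$ that is orthonormal for $\| \cdot \|_1$ and orthogonal for $\| \cdot \|_\infty$. From these orthogonality relations it is inferred that the partial sums of $\sum_j \langle Tx, f_j \rangle_1 f_j$ are equicontinuous in $x$. This conclusion can fail.

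Let $a_{1,n} = 1$ and $a_{k,n} = (2n)^{k!}$ for $k \geq 2$. This matrix defines $s$ and satisfies the normalizations of \cite{Vogt-20}. Fix any admissible $(\delta_k)_k$ and put $w_n = \|e_n\|_\infty$, where $e_n$ are the unit vectors. Splitting the series for $w_n^2$ according to whether $k! \geq M$, we see that $w_n/w_{2n^2} = O(n^{-M})$ for every $M$. For $m \geq 2$ and integers $i_m \geq 2$, define $l_m$, $j_m$ and $\varepsilon_m > 0$ by
$$
2l_m = (2i_m)^m, \qquad 2j_m = (2i_m)^{2m}, \qquad \varepsilon_m^2 = \frac{w_{l_m}^2 - w_{i_m}^2}{w_{j_m}^2 - w_{l_m}^2}.
$$
Choose the $i_m$ successively so large that $\varepsilon_m a_{2m,j_m} \leq 1$ and $i_{m+1} > j_m$. Set $u_m = e_{i_m} + \varepsilon_me_{j_m}$. Distinguishing the cases $k < 2m$ and $k \geq 2m$, we find that $\|u_m\|_k \leq 2(2i_m)^{-2}a_{k+1,i_m}$. Also, $\|e_{l_m}\|_k \leq (2l_m)^{-2}a_{k+1,l_m}$. Hence,
$$
Tx = \sum_{m}(x_{i_m}u_m + x_{l_m}e_{l_m})
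$$
is a projection with $T = |T|$ and $\|Tx\|_k \leq \frac{1}{2}|x|_{k+1}$. By the choice of $\varepsilon_m$, the disjointly supported vectors $u_m/\|u_m\|_1$ and $e_{l_m}$ have the same norm $\| \cdot \|_\infty$. So the vectors $f_m^{\pm} = (u_m/\|u_m\|_1 \pm e_{l_m})/\sqrt{2}$ form a system as above. However,
$$
| \langle Te_{i_m}, f_m^+ \rangle_1 f_m^+ |_2 \geq \tfrac{1}{2}a_{2,l_m} = \tfrac{1}{2}(2i_m)^{2m},
$$
which is not $O(|e_{i_m}|_k)$ as $m \to \infty$ for any $k$. Thus, the terms of the expansion, and therefore its partial sums, are not equicontinuous.
\end{remark}

We close this section by showing that $\DN$ and $(\Omega)$ alone do not force a Fr\'echet space to be a space of smooth vectors. The obstruction is the failure of quasinormability by operators, a notion due to Peris \cite{Peris}.

\begin{example}
Let $Q: l^1 \rightarrow l^2$ be a metric surjection and let $F$ be the Fr\'echet space of all sequences $x = (x_n)_{n \geq 1}$ in $l^1$ such that
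$$
\|x\|_k := \sum_{n}\big(\|x_n\|_{l^1} + n^k\|Qx_n\|_{l^2}\big) < \infty, \qquad k \in \N.
$$
Since $\|x\|_k^2 \leq \|x\|_0\|x\|_{2k}$, it satisfies $\DN$. Let $\|x\|_{k+1} \leq 1$ and $N \geq 1$. Put $u_n = 0$ for $n \leq N$, and for $n > N$ choose $u_n \in l^1$ with $Qu_n = Qx_n$ and $\|u_n\|_{l^1} \leq 2\|Qx_n\|_{l^2}$. Then, $\|u\|_k \leq 3/N$ and $\|x - u\|_m \leq 3N^m$ for all $m$. So $F$ satisfies $(\Omega)$.

We claim that $F$ is not isomorphic to a complemented subspace of $E^\infty$ for any $C_0$-group on a Banach space $E$. Otherwise, compose the embedding and the projection with the mollifiers $e \mapsto \int \varphi_r(t)T_{-t}e \, {\rm d}t$. These map $E$ continuously into $E^\infty$ and approximate the identity up to $O(r)$ with the loss of one derivative \cite[Lemma 3.1 and Prop.\ 3.3]{D}. For small $r$, we obtain an operator $S$ on $F$, $k,m \in \N$ and $C > 0$ such that
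$$
\|x - Sx\|_0 \leq \tfrac{1}{4}\|x\|_k, \qquad \|Sx\|_{m+1} \leq C\|x\|_m, \qquad x \in F.
$$
Let $S_n \in \LL(l^1)$ be the $n$-th diagonal entry of $S$. Then, $\|v - S_nv\| \leq \|v\|/4$ for $v \in \ker Q$, and $\|QS_n\| \leq 2C/n$. For large $n$, the lifting property of $l^1$ gives $S_n' \in \LL(l^1)$ with $QS_n' = QS_n$ and $\|S'_n\| \leq 1/4$. The operator $S_n - S_n'$ maps $l^1$ into $\ker Q$ and restricts to an automorphism of $\ker Q$. Hence, $\ker Q$ is complemented and $l^2$ embeds into $l^1$, which is false.
\end{example}

\section{Lie group representations and the spaces of type $\mathcal{D}_E$}\label{sect-appl}
In this last section, we combine Theorem \ref{main} with the results on $(\Omega)$ from \cite{D, D-H-V} to obtain sequence space representations.

Let $\pi$ be a strongly continuous representation of a real Lie group on a Fr\'echet space $E$; it is locally equicontinuous by the Banach--Steinhaus theorem. Let $X_1, \ldots, X_d$ be a basis of the Lie algebra, acting on the space $E^\infty$ of smooth vectors. Then, $E^\infty$ is a Fr\'echet space with the seminorms
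$$
p_n(e) := \max_{k \leq n} \max_{1 \leq j_1, \ldots, j_k \leq d} p(X_{j_1} \cdots X_{j_k}e), \qquad p \in \csn(E), n \in \N,
$$
and it satisfies $(\Omega)$ if $E$ does. The latter is \cite[Thm.\ 4.2]{D} for $\R^d$ and \cite[Thm.\ 1.1]{D-H-V} in general.

\begin{theorem}\label{Lie}
If $E$ is isomorphic to a power series space of infinite type, then so is $E^\infty$. Moreover, every dominating norm on $E$ is dominating on $E^\infty$.
\end{theorem}
\begin{proof}
Replacing the maxima in $p_n$ by $l^2$-sums, we see that $E^\infty$ is a Fr\'echet--Hilbert space. In view of Theorem \ref{main}, only the second statement needs proof. Let $\| \cdot \|$ be a dominating norm on $E$. Given $p \in \csn(E)$, choose a continuous norm $p'$ on $E$ with $2p(\pi(\exp tX_j)e) \leq p'(e)$ for all $e \in E$, $|t| \leq 1$ and $j$. Taylor's formula gives
$$
p(X_je) \leq h^{-1}p'(e) + hp'(X_j^2e), \qquad e \in E^\infty, \ 0 < h \leq 1.
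$$
Hence, $p_n \leq h^{-1}p'_{n-1} + hp'_{n+1}$ for $n \geq 1$, and optimizing in $h$ yields
\begin{equation}\label{Landau}
p_n \leq 2(p'_{n-1}p'_{n+1})^{1/2}.
\end{equation}
Let $\theta_n$ be the infimum of all $\theta \in (0,1]$ such that for every $p \in \csn(E)$ there is $q \in \csn(E^\infty)$ with $p_n \leq \| \cdot \|^{1-\theta}q^\theta$. Then, $0 \leq \theta_n \leq 1$, $\theta_0 = 0$ by \eqref{DN}, and $2\theta_n \leq \theta_{n-1} + \theta_{n+1}$ by \eqref{Landau}. A bounded convex sequence is non-increasing, so $\theta_n = 0$ for all $n$. Thus, $\| \cdot \|$ is dominating on $E^\infty$.
\end{proof}

Now let $E$ be a translation-invariant Banach space of distributions in the sense of \cite{D-Pi-V}. This means that $\mathcal{D}(\R^d) \subseteq E \subseteq \mathcal{D}'(\R^d)$ with dense continuous inclusions, that $E$ is invariant under the translations $T_xf = f( \, \cdot + x)$, and that $\omega_E(x) = \|T_{-x}\|_{\LL(E)}$ is polynomially bounded. By \cite{D-Pi-V}, $E$ contains the Schwartz space $\mathcal{S}(\R^d)$ and
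\begin{equation}\label{convolution}
\|\psi \ast \varphi\|_E \leq \|\psi \, \omega_E\|_{L^1}\|\varphi\|_E, \qquad \varphi, \psi \in \mathcal{S}(\R^d).
\end{equation}
The space $\mathcal{D}_E$ consists of the distributions all of whose derivatives lie in $E$, and carries the norms $\|e\|_{E,n} = \max_{|\gamma| \leq n}\|\partial^\gamma e\|_E$. It is the space of smooth vectors of the $C_0$-group $(T_x)_{x \in \R^d}$ on $E$ \cite[Lemma 5.7]{D}.

\begin{theorem}
Let $E$ be as above and suppose that $E$ is a Hilbert space. Then, $\mathcal{D}_E \cong s \widehat{\otimes} l^2$. Up to isomorphism, the complemented subspaces of $\mathcal{D}_E$ are exactly the spaces $\Lambda_\infty(\alpha)$ with an at most countable index set.
\end{theorem}
\begin{proof}
By Theorems \ref{Lie} and \ref{main}, $\mathcal{D}_E = D^\infty(A)$ for a self-adjoint operator $A \geq I$ in $E$ with an orthonormal basis $(f_j)_{j \in J}$ of eigenvectors, say $Af_j = e^{\alpha_j}f_j$. The set $J$ is countable because $E$ is separable. Choose $k,n \geq 1$ and $C > 0$ such that
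$$
\|e\|_{E,1} \leq C\|A^ke\|_E, \qquad \|A^{k+1}e\|_E \leq C\|e\|_{E,n}, \qquad e \in \mathcal{D}_E.
$$
Set $c = 2kn$. We claim that $\{ j \, | \, t \leq \alpha_j < ct \}$ is infinite for all large $t$.

Let $\lambda = e^{2kt}$ and $\xi = (\lambda, 0, \ldots, 0)$. Consider the space $M$ of all $\varphi \in \mathcal{S}(\R^d)$ whose Fourier transform is supported in the ball $B(\xi,1)$. It is infinite-dimensional and invariant under differentiation. Fix $\chi \in \mathcal{S}(\R^d)$ with $\widehat{\chi} = 1$ on $B(0,1)$. For $\varphi \in M$ and $1 \leq l \leq d$ we have that
$$
\partial_l\varphi - i\xi_l\varphi = (e^{i\langle \xi, \cdot \rangle}\partial_l\chi) \ast \varphi.
$$
By \eqref{convolution}, the operators $\partial_l - i\xi_l$ are bounded on $(M, \| \cdot \|_E)$, uniformly in $\lambda$. Hence, for large $\lambda$,
$$
\|\varphi\|_{E,1} \geq \frac{\lambda}{2}\|\varphi\|_E, \qquad \|\varphi\|_{E,n} \leq (2\lambda)^n\|\varphi\|_E, \qquad \varphi \in M.
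$$
If the set in the claim is finite, some $\varphi \in M$ with $\|\varphi\|_E = 1$ is orthogonal to all $f_j$ with $\lambda^{1/(2k)} \leq e^{\alpha_j} < \lambda^n$. Then,
$$
\frac{\lambda}{2} \leq C\|A^k\varphi\|_E \leq C\big(\lambda^{1/2} + \lambda^{-n}\|A^{k+1}\varphi\|_E\big) \leq C\lambda^{1/2} + 2^nC^2,
$$
which is impossible for large $\lambda$. This proves the claim.

The family $\beta_{(l,m)} = \log(l+1)$, $(l,m) \in \N^2$, which defines $s \widehat{\otimes} l^2$, has the same property. So, for $t$ large, each of the intervals $[0,ct), [ct, c^2t), [c^2t,c^3t), \ldots$ contains countably infinitely many members of both $\alpha$ and $\beta$. Matching them up gives a bijection $\sigma: J \rightarrow \N^2$ such that $(1 + \alpha_j)/(1 + \beta_{\sigma(j)})$ is bounded and bounded away from zero. Therefore, $\mathcal{D}_E \cong \Lambda_\infty(\alpha) \cong s \widehat{\otimes} l^2$.

By Corollary \ref{complemented} and separability, every complemented subspace of $\mathcal{D}_E$ has the stated form. Conversely, rounding each member of an at most countable family up to the nearest number $\log(l+1)$, $l \in \N$, does not change the associated power series space. It exhibits that space as a coordinate subspace of $s \widehat{\otimes} l^2$, and such subspaces are complemented.
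\end{proof}

\end{document}
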